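\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\to{\longrightarrow}
\def\D{\mathsf{D}}
\def\K{\mathsf{K}}
\def\sfT{\mathsf{T}}
\def\sfS{\mathsf{S}}
\def\one{\mathbf{1}}
\def\G{\varGamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Loc}{loc}

\title[The local-to-global principle via a countable telescope]{The local-to-global principle for triangulated categories via a countable telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}

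\begin{document}

\begin{abstract}
\noindent We give a short proof of Stevenson's criterion for the local-to-global principle in a rigidly-compactly generated tensor triangulated category. We obtain its strong form, in which an object is built from its local pieces without tensor products. One countable telescope replaces the transfinite homotopy colimits of the original argument, so the hypothesis that the category has a model can be dropped. The same construction handles noetherian spectra and constructible spectra with Cantor-Bendixson rank directly, without dimension functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A theory of supports cuts each object of a triangulated category into pieces indexed by the points of a space, and the local-to-global principle says that the object can be put back together from these pieces. The name is due to Benson, Iyengar, and Krause \cite{BIK}, and the idea goes back to Neeman \cite{Nee92}. The principle is what allows localising subcategories to be classified one point at a time. The purpose of this note is to show how little is needed to prove it.

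To be precise, let $\sfT$ be a rigidly-compactly generated tensor triangulated category such that every point of $X=\Spc\sfT^c$ is visible. An object $A$ then has a piece $\G_xA$ at each $x\in X$. The local-to-global principle asks that $A$ lie in the localising tensor ideal generated by its pieces. We are concerned with the stronger assertion
\begin{equation}\label{eq_strong}
A\in\Loc(\G_xA \mid x\in\supp A)\quad\text{for every object } A,
\end{equation}
in which only suspensions, cones, and coproducts may be used.

The main theorem of Stevenson's paper \cite[Theorem~3.7]{Ste17} reduces \eqref{eq_strong} to a statement about points of dimension zero, provided $\sfT$ has a monoidal model. He applied it to noetherian spectra and to constructible spectra with Cantor-Bendixson rank, and W.~Sanders applied it to all Hochster scattered spectra \cite[Theorem~7.18]{San}. The difficulty in the proof lies at limit ordinals. There one forms a homotopy colimit of torsion objects in the model, identifies it as in \cite[Lemma~6.6]{Ste13}, and uses that localising subcategories are closed under such colimits. Without a model the argument reaches only dimensions below $\omega+\omega$. Short proofs requiring no model were later found by Barthel, Heard, and B.~Sanders for noetherian spectra \cite[Theorem~3.21]{BHS} and by Zou for Hochster weakly scattered ones \cite[Theorem~7.6]{Zou}, but these give the statement about tensor ideals rather than \eqref{eq_strong}. For a version concerning individual objects see \cite{Bel}, and for other theories of support see the notes \cite{Kra26,Ste26}.

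In Theorem~\ref{thm_main} we prove Stevenson's criterion, with the conclusion \eqref{eq_strong}, in every dimension and with no model. To our knowledge the removal of the model is new in this generality. The proof rests on one observation, Lemma~\ref{lem_key}: there is a largest Thomason subset $U$ such that $\G_UA$ is built from the pieces of $A$. This is shown using a single countable telescope, however large the spectrum is. The same lemma gives \eqref{eq_strong} for Hochster scattered spectra in a few lines (Theorem~\ref{thm_scattered}). Thus both of Stevenson's applications follow without setting up compatible dimension functions and without treating dimension zero separately. We end by recovering his classification theorem for semi-artinian absolutely flat rings.

Several ingredients are borrowed. The strategy of enlarging a maximal Thomason subset comes from \cite{Ste13}, \cite{BHS}, and \cite{Zou}, and we invoke the dimension zero hypothesis in a localisation of $\sfT$ just as \cite{Ste17} does. The tower in Lemma~\ref{lem_key} is a variant of the cellular tower from the proof of Brown representability \cite{Nee96}, or of an Adams tower in the sense of \cite{Chr}. Our contribution is to use torsion objects as the cells, instead of compact objects, so that every cell attached is already built from the pieces of $A$.

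\section{Preliminaries}

Here we fix notation and list the standard facts we use. None of them involves a model or any form of the local-to-global principle.

\subsection{Spectral spaces}
Let $X$ be a spectral space. A \emph{spectral subspace} is a subspace which is spectral and whose inclusion is quasi-compact. A subset of $X$ is \emph{Thomason} if it is a union of closed subsets with quasi-compact complements. The Thomason subsets are the open subsets of a topology, the \emph{Hochster dual} of $X$, and their complements are spectral subspaces of $X$; see \cite{Hoc}. A point $x$ is \emph{visible} if $\{x\}=V\setminus W$ for some Thomason subsets $V$ and $W$.

\subsection{Tensor triangular geometry}
Let $(\sfT,\otimes,\one)$ be a rigidly-compactly generated tensor triangulated category, and let $X=\Spc\sfT^c$ be the spectrum \cite{Bal} of its compact objects. We write $\Loc(-)$ and $\Loc^\otimes(-)$ for the localising subcategory and the localising tensor ideal generated by a class of objects. Localising subcategories are automatically closed under summands.

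For a Thomason subset $V$ put $\sfT^c_V=\{t\in\sfT^c\mid\supp t\subseteq V\}$ and $\G_V\sfT=\Loc(\sfT^c_V)$. By \cite[Theorem~4.1]{BF} each object $A$ sits in a triangle
\[
\G_VA\to A\to L_VA\to\Sigma\G_VA
\]
with $\G_VA\in\G_V\sfT$ and $\Hom(\G_V\sfT,L_VA)=0$. The functors $\G_V$ and $L_V$ are given by tensoring with $\G_V\one$ and $L_V\one$, so they are exact, preserve coproducts, and commute with one another. We have $\G_\varnothing=0$ and $\G_X=\mathrm{id}$. Three further facts are needed.

\begin{itemize}
\item[(G1)] There are isomorphisms $\G_V\G_W\cong\G_{V\cap W}$ and $L_VL_W\cong L_{V\cup W}$, and the functor $\G_{V\setminus W}:=\G_VL_W$ depends, up to isomorphism, only on the set $V\setminus W$ \cite[Theorem~5.18 and Corollary~7.5]{BF}. In particular, for $W\subseteq V$ there is a triangle
\begin{equation}\label{eq_triangle}
\G_WA\to\G_VA\to\G_{V\setminus W}A\to\Sigma\G_WA.
\end{equation}

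\item[(G2)] If $U$ is the union of Thomason subsets $V_i$ then $\G_U\sfT=\Loc(\bigcup_i\sfT^c_{V_i})$. Indeed, the thick subcategory generated by the $\sfT^c_{V_i}$ is a tensor ideal with support $U$. It is radical by rigidity, and so equals $\sfT^c_U$ by \cite[Theorem~4.10]{Bal}.

\item[(G3)] For $W$ Thomason, the localising subcategory $L_W\sfT$ of $\sfT$ is itself a rigidly-compactly generated tensor triangulated category, with unit $L_W\one$. The functor $L_W$ identifies its spectrum with $X\setminus W$, and the idempotents it associates to $V\setminus W$, for $V$ Thomason in $X$, are $L_W\G_V\one$ and $L_WL_V\one$. See \cite[Section~1]{BHS} and \cite[Proposition~5.11]{BS}. Hence, if $S\subseteq X\setminus W$ is a difference of Thomason subsets of $X$, the object $\G_S(L_WA)$ formed in $L_W\sfT$ is isomorphic to the object $\G_SA$ formed in $\sfT$.
\end{itemize}

When every point of $X$ is visible we write $\G_x=\G_{\{x\}}$ and
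\[
\supp A=\{x\in X\mid\G_xA\neq0\}.
\]
The \emph{local-to-global principle} holds if $\Loc^\otimes(A)=\Loc^\otimes(\G_xA\mid x\in X)$ for all $A\in\sfT$.

\subsection{Telescopes}
The \emph{telescope} $\tel B_n$ of a sequence $B_0\to B_1\to\cdots$ in $\sfT$ is the cone of the endomorphism $1-\mathrm{shift}$ of $\coprod_nB_n$. It has the following two properties.

\begin{itemize}
\item[(T1)] If $t$ is compact then $\Hom(t,\tel B_n)\cong\colim\Hom(t,B_n)$ \cite[Lemma~2.8]{Nee96}.

\item[(T2)] If $\tel B_n=0$ and each $B_n\to B_{n+1}$ has its cone in a localising subcategory $\K$, then $B_0\in\K$. Indeed, the quotient functor $\sfT\to\sfT/\K$ preserves coproducts, hence telescopes \cite[Corollary~3.2.11]{Nee01}. It inverts the maps of the sequence, and the telescope of a sequence of isomorphisms is its first term \cite[Lemma~1.6.6]{Nee01}. So $B_0$ vanishes in $\sfT/\K$.
\end{itemize}

\section{Telescopes and the general criterion}

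In this section we state and prove the criterion. We first recall the terminology of \cite{Ste17}. We do not count $0$ as a limit ordinal and, as in that paper, we identify spectra with subspaces by means of (G3).

\begin{defn}
A \emph{spectral dimension function} on a spectral space $X$ is an ordinal valued function $\dim$ on $X$ such that
\begin{itemize}
\item[(i)] no value of $\dim$ is a limit ordinal;
\item[(ii)] $\dim y<\dim x$ whenever $y\neq x$ lies in the closure of $x$;
\item[(iii)] $X_{\leq\alpha}=\{x\in X\mid\dim x\leq\alpha\}$ is Thomason for every ordinal $\alpha$.
\end{itemize}
We write $X_{>\alpha}=X\setminus X_{\leq\alpha}$. A class $\mathcal{X}$ of spectral spaces is \emph{subspace closed} if every spectral subspace of a member is again a member. A choice of spectral dimension functions $\dim_X$ for the members $X$ of such a class is \emph{compatible} if, for all $X$ and $\alpha$, the points of dimension $\alpha+1$ in $X$ are exactly the points of dimension $0$ in $X_{>\alpha}$.
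\end{defn}

The following is \cite[Theorem~3.7]{Ste17} without the assumption that $\sfS$ has a monoidal model.

\begin{thm}\label{thm_main}
Let $\mathcal{X}$ be a subspace closed class of spectral spaces all of whose points are visible, equipped with compatible spectral dimension functions. Assume that
\begin{equation}\label{eq_hyp}
\G_{Y_{\leq0}}B\in\Loc(\G_yB\mid y\in Y_{\leq0})
\end{equation}
whenever $B$ is an object of a rigidly-compactly generated tensor triangulated category whose spectrum $Y$ belongs to $\mathcal{X}$. Then, for every rigidly-compactly generated tensor triangulated category $\sfS$ with $\Spc\sfS^c\in\mathcal{X}$ and every $A\in\sfS$, we have
\[
A\in\Loc(\G_xA\mid x\in\supp A).
\]
\end{thm}

Let us write
\[
\K_A=\Loc(\G_xA\mid x\in\supp A).
\]
This need not be a tensor ideal, but it has a weaker closure property which will be enough. Call a localising subcategory $\K$ \emph{stable} if $\G_V\K\subseteq\K$ for every Thomason subset $V$. By (G1) the object $\G_V\G_xA$ is $\G_xA$ if $x\in V$ and is zero otherwise. Since $\G_V$ is exact and preserves coproducts, $\K_A$ is stable.

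\begin{lem}\label{lem_key}
Let $\K$ be a stable localising subcategory of a rigidly-compactly generated tensor triangulated category $\sfT$, and let $A\in\sfT$. Then there is a largest Thomason subset $U$ with $\G_UA\in\K$.
\end{lem}

\begin{proof}
Let $\mathcal{F}$ be the set of Thomason subsets $V$ with $\G_VA\in\K$, and let $U$ be their union. We must show that $B_0=\G_UA$ lies in $\K$. Define $B_1,B_2,\ldots$ by completing the natural maps to triangles
\begin{equation}\label{eq_tower}
C_n=\coprod_{V\in\mathcal{F}}\G_VB_n\to B_n\to B_{n+1}\to\Sigma C_n.
\end{equation}
By (T2) it suffices to check that each $C_n$ lies in $\K$ and that $\tel B_n=0$.

For $V\in\mathcal{F}$ we have $\G_VB_0\cong\G_VA\in\K$, so $C_0\in\K$. Suppose $C_n\in\K$ and let $V\in\mathcal{F}$. Then $\K$ contains $\G_VC_n$ by stability, and it contains the summand $\G_VB_n$ of $C_n$. Applying $\G_V$ to \eqref{eq_tower} gives $\G_VB_{n+1}\in\K$. Hence $C_{n+1}\in\K$.

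Now let $t\in\sfT^c_V$ with $V\in\mathcal{F}$. Any map $t\to B_n$ factors through $\G_VB_n$, and so becomes zero in $B_{n+1}$. Thus $\Hom(t,\tel B_n)=0$ by (T1). These objects $t$ generate $\G_U\sfT$ by (G2). But $\G_U\sfT$ contains $B_0$ and all the $C_n$, hence all the $B_n$ and their telescope. Therefore $\tel B_n=0$.
\end{proof}

\begin{proof}[Proof of the theorem]
Put $X=\Spc\sfS^c$ and let $U$ be the largest Thomason subset with $\G_UA\in\K_A$. We need $U=X$. If this fails, let $\alpha$ be the least dimension of a point outside $U$, and set
\[
V=X_{\leq\alpha}\not\subseteq U\qquad\text{and}\qquad W=\{x\in X\mid\dim_Xx<\alpha\}\subseteq U.
\]
As $\alpha$ is zero or a successor, $W$ is either empty or $X_{\leq\alpha-1}$. So $W$ is Thomason, the space $Y=X\setminus W$ belongs to $\mathcal{X}$, and $Y_{\leq0}=V\setminus W$ by compatibility. In view of (G3), the hypothesis \eqref{eq_hyp} for the object $L_WA$ of $L_W\sfS$ reads
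\[
\G_{V\setminus W}A\in\Loc(\G_xA\mid x\in V\setminus W)\subseteq\K_A.
\]
By stability we also have $\G_WA\cong\G_W\G_UA\in\K_A$. The triangle \eqref{eq_triangle} now gives $\G_VA\in\K_A$, so $V\subseteq U$, a contradiction.
\end{proof}

\begin{rem}
The hypothesis \eqref{eq_hyp} was used only for localisations of $\sfS$. Moreover, localising tensor ideals are stable, so the proof also works with $\Loc^\otimes$ in place of $\Loc$ in both the hypothesis and the conclusion. This covers the two variants in \cite[Remark~3.9]{Ste17}.
\end{rem}

The usual consequences follow formally.

\begin{cor}\label{cor_ltg}
Suppose that every point of $\Spc\sfS^c$ is visible and that \eqref{eq_strong} holds in $\sfS$, as it does in the situation of the theorem. Then $\sfS$ satisfies the local-to-global principle, and only the zero object has empty support. The same is true for any action of $\sfS$ on a compactly generated triangulated category, in the sense of \cite{Ste13}.
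\end{cor}

\begin{proof}
Write $*$ for the action, which may be that of $\sfS$ on itself, and let $M$ be an object of the category acted upon. The functor $-*M$ is exact and preserves coproducts. Applying it to $\one\in\Loc(\G_x\one\mid x\in\Spc\sfS^c)$ shows that $M$ lies in the localising subcategory generated by the objects $\G_xM=\G_x\one*M$. In particular $M=0$ if all of these vanish. Conversely, each $\G_xM$ lies in the localising submodule generated by $M$. So $M$ and its pieces generate the same localising submodule.
\end{proof}

\section{Categories with scattered spectrum}

We now turn to the two families of spectra treated in \cite{Ste17}. For these it is quicker to use Lemma~\ref{lem_key} directly than to check the hypotheses of the criterion. The relevant topological condition is taken from \cite{San}.

\begin{defn}
A spectral space $X$ is \emph{Hochster scattered} if for every Thomason subset $U\neq X$ there is a point $x\notin U$ such that $U\cup\{x\}$ is Thomason. Equivalently, every non-empty closed subset of the Hochster dual has an isolated point.
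\end{defn}

Every point $y$ of such a space is visible: if $U$ is the union of all Thomason subsets not containing $y$, then the point $x$ supplied by the definition can only be $y$.

\begin{thm}\label{thm_scattered}
Let $\sfT$ be a rigidly-compactly generated tensor triangulated category with Hochster scattered spectrum. Then $A\in\Loc(\G_xA\mid x\in\supp A)$ for every $A\in\sfT$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem_key} there is a largest Thomason subset $U$ with $\G_UA\in\K_A$. If $U\neq\Spc\sfT^c$, choose $x\notin U$ with $U\cup\{x\}$ Thomason. The triangle
\[
\G_UA\to\G_{U\cup\{x\}}A\to\G_xA\to\Sigma\G_UA
\]
puts $\G_{U\cup\{x\}}A$ in $\K_A$, contrary to the choice of $U$.
\end{proof}

This contains \cite[Theorems~4.7 and~5.6]{Ste17}, where either a model or a bound on the dimension is assumed.

\begin{cor}\label{cor_examples}
Let $\sfT$ be a rigidly-compactly generated tensor triangulated category whose spectrum $X$ satisfies one of the following conditions:
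\begin{itemize}
\item[(1)] $X$ is noetherian;
\item[(2)] $X$ carries the constructible topology and has Cantor-Bendixson rank, i.e.\ $X$ is Hausdorff and is exhausted by transfinitely deleting isolated points.
\end{itemize}
Then \eqref{eq_strong} and the conclusions of Corollary~\ref{cor_ltg} hold for $\sfT$.
\end{cor}

\begin{proof}
We check that $X$ is Hochster scattered. Let $U\neq X$ be Thomason.

In case (1) choose $x\notin U$ whose closure is minimal among the closures of such points. Every other point of $\overline{\{x\}}$ has strictly smaller closure, and so lies in $U$. Closed subsets of a noetherian space are Thomason, so $U\cup\{x\}=U\cup\overline{\{x\}}$ is Thomason.

In case (2) the quasi-compact opens are the clopens, so the Thomason subsets are the open ones. Choose a point $x\notin U$ which is deleted at the earliest possible stage. All of $X\setminus U$ is still present at that stage, so $x$ is isolated in $X\setminus U$. Hence $U\cup\{x\}$ is open.
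\end{proof}

\section{An application to absolutely flat rings}

For completeness we deduce the classification in \cite[Theorem~6.3]{Ste17}. The passage from the local-to-global principle to the classification is the usual one, as in \cite{Nee92,Ste14}.

A commutative ring $R$ is \emph{absolutely flat} if each principal ideal is generated by an idempotent, and \emph{semi-artinian} if each non-zero cyclic module has a simple submodule. We identify $\Spc\D(R)^c$ with $\Spec R$ by Thomason's theorem \cite{Tho}. For absolutely flat $R$ this space is Hausdorff, and $\G_PR\cong R_P$ is the residue field $k(P)$; see \cite[Lemma~4.2]{Ste14} and the surrounding discussion.

\begin{thm}
Let $R$ be semi-artinian and absolutely flat. Then the local-to-global principle holds for $\D(R)$, and the residue fields generate $\D(R)$. The assignments
\[
\tau(W)=\Loc(k(P)\mid P\in W)\quad\text{and}\quad\sigma(\K)=\{P\in\Spec R\mid k(P)\otimes\K\neq0\}
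\]
are mutually inverse order preserving bijections between the subsets of $\Spec R$ and the localising subcategories of $\D(R)$.
\end{thm}

\begin{proof}
A non-empty closed subset of $\Spec R$ has the form $\Spec R/I$ with $R/I\neq0$. The ring $R/I$ has a minimal non-zero ideal, which is principal and so generated by an idempotent. Thus $R/I$ has a field as a direct factor, and $\Spec R/I$ has an isolated point. Since the Thomason subsets of $\Spec R$ are the open ones, $\Spec R$ is Hochster scattered. So Theorem~\ref{thm_scattered} and Corollary~\ref{cor_ltg} apply.

Each $\G_PA\cong k(P)\otimes A$ is a coproduct of suspensions of $k(P)$. It lies in $\Loc(A)$, because $R$ generates $\D(R)$. Together with \eqref{eq_strong} this gives
\[
\Loc(A)=\Loc(k(P)\mid P\in\supp A)
\]
for all $A$. Hence the residue fields generate and $\tau\sigma$ is the identity. Finally, $\sigma\tau$ is the identity because $k(P)\otimes k(Q)$ is non-zero exactly when $P=Q$.
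\end{proof}

\end{document}
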